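\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
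\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\SL}{SL}

\title[Bounded Gaps in Fixed and Shrinking Hecke Sectors]
{Bounded Gaps Between Primes in Fixed and Shrinking Hecke Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thorner proved that many translates of an admissible $k$-tuple contain $\gg\log k$ primes from any fixed Hecke sector of a number field of degree $d$. We raise the level of distribution that governs the constant from $1/(9d)$ to a number $\theta_d\sim\log d/(d\log 2)$, with $\theta_2>\frac12$. For quadratic fields we also obtain bounded gaps in shrinking sectors. For example, for a positive measure set of pairs of lines through the origin, infinitely many consecutive primes $p<p'\leq p+540$ have Gaussian prime factors within distance $(\log p)^{27}$ of the two lines. This distance is optimal apart from the exponent $27$. It follows that for arcs of any fixed length, the gap bound in Thorner's theorem can be made independent of that length for all but finitely many Hecke characters of a quadratic field to a given modulus.
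\end{abstract}

\maketitle

\section{Introduction and statement of results}

It is not known whether $n^2+1$ is prime infinitely often. One way to approach this question is to look for primes $p=a^2+b^2$ with $a$ small, that is, for Gaussian primes near a line. Hecke's equidistribution theorem shows that
\[
\cP_\epsilon=\{p: p=a^2+b^2,\ |a|\leq\epsilon\sqrt p\},\qquad 0<\epsilon<\tfrac12,
\]
contains a positive proportion of the primes. Harman and Lewis \cite{HL} found infinitely many primes with $|a|\leq p^{0.119}$, and the Generalized Riemann Hypothesis allows $a=O(\log p)$ \cite{Ankeny}. Duke \cite{Duke} treated the corresponding questions for norm forms of any degree and for the traces of Frobenius of diagonal curves.

These problems share a common description. Let $K$ be a number field of degree $d\geq2$, with ring of integers $\cO$, norm $\N$ and discriminant $D$, and let $M$ be a positive multiple of $D$. Let $G$ be the quotient of the idele class group of $K$ by the diagonal copy of $\R_{>0}$ and by the finite unit ideles congruent to $1$ modulo $M$. This is a compact abelian Lie group of dimension $d-1$, and we give it volume $1$. We call its characters the Hecke characters modulo $M$. An ideal $\fa$ prime to $M$ has an image $[\fa]\in G$, which records its narrow ray class and its Hecke angles. A \emph{sector} is a Jordan measurable set $U\subset G$ of positive volume, and we put
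\[
\cP_U=\{p: p=\N\fp\text{ for some prime ideal $\fp\nmid M$ with }[\fp]\in U\}.
\]
By the proofs of \cite[Theorems 3.2 and 3.3]{Duke}, the following sets have this form, up to finitely many primes, whenever they have positive density: the prime values $p=f(\vec x)$ of a norm form with $\vec x/p^{1/d}$ in a given box, and the primes, split in the relevant cyclotomic field, at which the normalized trace of a diagonal curve lies in a given interval.

A set of integers $\cH_k=\{h_1,\dots,h_k\}$ is \emph{admissible} if it misses a residue class modulo every prime. After Zhang \cite{Zhang} established bounded gaps between primes, Maynard \cite{Maynard} and Tao showed that infinitely many translates of an admissible $\cH_k$ contain $\gg\log k$ primes. Thorner \cite{Thorner} extended this to the sets above: there is a constant $C_U$ such that
\begin{equation}\label{eq:thorner}
\#\{n\leq x:\#((n+\cH_k)\cap\cP_U)\geq C_U^{-1}\log k\}\gg\frac{x}{(\log x)^k}
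\end{equation}
for every admissible $\cH_k$ with $k>C_U$. Two quantities determine $C_U$, namely the level of distribution of the primes in question and the size of $U$. We prove one theorem about each.

The level used in \cite{Thorner} is $1/(9d)$. For Galois $K$, Khale, O'Kuhn, Panidapu, Sun and Zhang \cite{Khale} obtained $1/(5d)$. Jiang, L\"u, Thorner and Wang \cite{JLTW} obtained the level $\min\{1/2,2/d\}$ for a class of cuspidal representations of $\mathrm{GL}_d$, and their method adapts to Hecke characters. Define
\[
\theta_2=\frac12+\frac1{582},\qquad
\theta_d=\max\Big\{\min\Big\{\frac12,\frac2d\Big\},\ \max_{r\in\Z,\,r\geq3}\frac{r}{d+2^r-2}\Big\}\quad(d\geq3).
\]
For $(a,M)=1$, let $G^{(a)}$ be the union of the components of $G$ on which the norm is congruent to $a$ modulo $M$. Let $r_U\leq d$ be the largest number of ideals with the same prime norm whose images lie in $U$, and put
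\[
\delta_U=\frac{\varphi(M)}{r_U}\max_a\vol(U\cap G^{(a)})\geq\frac{\vol(U)}{d}.
\]
The factor $r_U$ accounts for the passage from prime ideals to rational primes, a point discussed in \cite{Khale}. If $K/\Q$ is Galois, we may take $U$ to be Galois stable without changing $\cP_U$. Then $\delta_U$ is exactly the largest relative density of $\cP_U$ among the primes of a reduced class modulo $M$.

\begin{theorem}\label{thm:fixed}
Let $U$ be a sector and let $0<c<\frac12\theta_d\delta_U$. If $k$ is sufficiently large in terms of $U$ and $c$, and $\cH_k$ is admissible, then
\[
\#\{n\leq x:\#((n+\cH_k)\cap\cP_U)\geq c\log k\}\gg\frac{x}{(\log x)^k}.
\]
\end{theorem}

For $3\leq d\leq12$, the exponent $\theta_d$ is that of \cite{JLTW}. It is larger for $d=2$ and for every $d\geq13$. Taking $2^r$ near $d/\log d$ shows that $\theta_d\sim\log d/(d\log2)$, whereas the earlier levels are all $O(1/d)$. The exponent $\theta_2$ exceeds the level $\frac12$ supplied by the Generalized Riemann Hypothesis.

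\begin{corollary}\label{cor:gauss}
Let $q_1<q_2<\cdots$ be the elements of $\cP_\epsilon$. For all $m\geq1$,
\[
\liminf_{n\to\infty}(q_{n+m}-q_n)\ll_\epsilon\exp\Big(\frac{3.131\,m}{\arcsin\epsilon}\Big).
\]
\end{corollary}

The level $\frac12$ would give any constant larger than $\pi$ in place of $3.131$. No improvement in the level, however, removes the exponential dependence on $1/\epsilon$ from this argument. In particular, it says nothing about bounded gaps in the shrinking sectors of Ankeny and Duke.

Our second theorem reaches such sectors for every quadratic field, down to the smallest possible width up to a power of the logarithm. When $d=2$, the group $G$ is a finite union of circles. We fix any invariant Riemannian metric on it and put $H_K=135\lcm(2,|D|)$.

\begin{theorem}\label{thm:shrinking}
Let $K$ be a quadratic field. Let $\cE$ be the set of $(\phi,\phi')\in G\times G$ for which there are infinitely many pairs of consecutive primes $p=\N\fp$ and $p'=\N\fp'$ with
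\begin{equation}\label{eq:approx}
0<p'-p\leq H_K,\qquad
\max\{\dist([\fp],\phi),\ \dist([\fp'],\phi')\}\leq\frac{(\log p)^{27}}{\sqrt p}.
\end{equation}
\begin{enumerate}
\item The set $\cE$ has positive measure.
\item If $27$ is replaced by any number less than $\frac12$, then the resulting set has measure zero.
\item Let $U$ be any sector. If $H_K$ and $27$ are replaced by suitable constants depending on $U$, and the primes are not required to be consecutive, then the resulting set meets $U\times U$ in a set of positive measure.
\end{enumerate}
\end{theorem}

Here and below, ``consecutive'' refers to the sequence of all primes. For $K=\Q(i)$ we have $H_K=540$, and part (1) is the statement about lines in the abstract. Returning to fixed sectors, we obtain a gap bound that does not depend on their width.

\begin{corollary}\label{cor:uniform}
Fix a quadratic field $K$, a modulus $M$ and $\epsilon>0$. All but finitely many Hecke characters $\lambda$ modulo $M$ have the following property. For any two arcs $I,I'$ of the unit circle of length $\epsilon$, there are infinitely many pairs of consecutive primes $p=\N\fp$ and $p'=\N\fp'$ with
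\[
0<p'-p\leq H_K,\qquad \lambda(\fp)\in I,\qquad\lambda(\fp')\in I'.
\]
\end{corollary}

By comparison, \eqref{eq:thorner} treats only $I=I'$, gives a gap of size $\exp(O(1/\epsilon))$, and does not produce consecutive primes. As an example, take $K=\Q(i)$ and $\lambda((\alpha))=(\alpha/|\alpha|)^{4j}$. For each $\epsilon>0$ and every sufficiently large $j$, there are infinitely many consecutive primes $p<p'\leq p+540$ such that $p^j$ and $p'^j$ both have the form $a^2+b^2$ with $(a,b)=1$ and $|a|<\epsilon|b|$.

One expects that the gap bound can be made independent of the sector with no exceptional characters of infinite order, and that $\theta_d$ can be replaced by $\frac12$ or more in every degree. We prove neither statement. In particular, we cannot exhibit a point of $\cE$, and we cannot take $j=1$ in the example. Zero-free half-planes for Hecke characters of finite order have recently been announced \cite{OpenAI,Liu}; we do not use them. Their analogue for characters of infinite order would give a level independent of $d$, which would be better than $\theta_d$ for large $d$. That argument would not give our results for quadratic fields.

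In Section 2 we estimate sums of Hecke characters in progressions, using the $q$-van der Corput method of Heath-Brown \cite{HB} and Graham and Ringrose \cite{GR} on ideal lattices. In Section 3 we combine these estimates with the bilinear bounds of Polymath \cite{P8a} to reach the level $\theta_d$ for smooth moduli. In Section 4 we show that the angles of the prime pairs found by the sieve are well spaced. Section 5 contains the proofs of the results stated above.

\section{Sums of Hecke Characters in Progressions}

In Sections 2 and 3 we fix a Hecke character $\lambda$ modulo $M$, possibly trivial, and a function $V\in C_c^\infty((1,2))$. We set $\lambda(\fa)=0$ when $\fa$ is not prime to $M$. Implied constants may depend on all fixed data, including an arbitrary $\eps>0$. Let $\cQ(y)$ be the set of squarefree integers prime to $M$ with no prime factor larger than $y$. For $(a,q)=1$, write
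\[
E(f;q,a)=\sum_{m\equiv a\ (q)}f(m)-\frac1{\varphi(q)}\sum_{(m,q)=1}f(m).
\]
For a Dirichlet character $\chi$, define
\[
A_X(m)=V(m/X)\sum_{\N\fa=m}\lambda(\fa),\qquad S(X,\chi)=\sum_mA_X(m)\chi(m).
\]

We first pass from ideals to lattice points. Split the ideals $\fa$ into narrow ray classes modulo $M$, and choose an integral ideal $\fc$ in the inverse of each class. Then $\fa\fc=(\alpha)$, where $\alpha$ is totally positive and lies in $\mathcal L=\{\alpha\in\fc:\alpha\equiv1\ (M)\}$, which is a coset of $M\fc$. The generator $\alpha$ is unique up to a subgroup of finite index in $\cO^\times$. Moreover, $\lambda(\fa)$ is a smooth function of $\alpha\in K_\R^\times$, homogeneous of degree zero, where $K_\R=K\otimes\R$. Insert a smooth homogeneous partition of unity for this group of units. For any function $F$, the sum $\sum_mA_X(m)F(m)$ then becomes a finite sum of expressions
\[
\sum_{\alpha\in\mathcal L}F(\N\alpha/\N\fc)\,W(\alpha/B),\qquad B=X^{1/d},
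\]
with fixed $W\in C_c^\infty(K_\R)$.

If $(q,M)=1$, then $\mathcal L/qM\fc\cong\fc/q\fc\cong\cO/q\cO$. Under this identification, $\N\alpha/\N\fc$ is a unit multiple of the norm of $\cO/q\cO$. For a function $\psi$ on $\cO/q\cO$ and $\xi\in\Z^d$, let $\widehat\psi(\xi)$ be the complete sum of $\psi$ against the additive character of frequency $\xi/q$, with respect to a basis of $M\fc$. Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{\alpha\in\mathcal L}\psi(\alpha)W(\alpha/B)
\ll\frac X{q^d}\sum_{\xi\in\Z^d}\frac{|\widehat\psi(\xi)|}{(1+B|\xi|/q)^{d+1}}
\ll\frac X{q^d}|\widehat\psi(0)|+\max_\xi|\widehat\psi(\xi)|.
\end{equation}
This is uniform over weights $W$ with bounded support and bounded derivatives.

\begin{lemma}\label{lem:vdc}
Fix an integer $r\geq2$. If $\chi$ is primitive modulo $q\in\cQ(y)$ and $q>1$, then
\[
S(X,\chi)\ll y^{O(1)}q^{\eps}\,X^{1-\frac r{2^r-2}}\,q^{\frac d{2^r-2}}.
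\]
\end{lemma}

\begin{proof}
Every prime $\ell\mid q$ is unramified, and the norm is surjective on finite fields. Hence $\chi\circ\N$ has a nontrivial component at each prime ideal $\fl\mid q$. For $r=2$, the lemma now follows from \eqref{eq:poisson} and the size of Gauss sums.

We argue by induction on $r$. Put $Z=Z_r=(X^r/q^d)^{1/(2^r-2)}$, so that the bound to be proved is $y^{O(1)}q^\eps X/Z$. This is trivial if $Z\leq1$. If $Z^{2^{r-1}}>X$, then $Z_{r-1}>Z$, and the induction hypothesis applies. We may therefore assume that $1<Z^{2^{r-1}}\leq X$. Put $s=r-2$ and
\[
Y_j=Z^{2^j/d},\qquad Q_j=B/Y_j\quad(1\leq j\leq s),\qquad Q_0=B^2Z^{-2^{s+1}/d}.
\]
Then $Q_j\geq1$, $Q_0\geq B$ and $Q_0Q_1\cdots Q_s=q$. Since $q\in\cQ(y)$, a greedy choice of factors gives $q=q_0q_1\cdots q_s$ with $Q_j/y\leq q_j\leq Q_j$ for $j\geq1$. Thus $Q_0\leq q_0\leq y^sQ_0$. Factor $\chi=\chi_0\chi_1\cdots\chi_s$ accordingly.

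Let $F$ be a bounded function on $\mathcal L$ supported on $|\alpha|\ll B$, and let $\psi$ be a bounded function on $\cO/q_j\cO$. Average over the shifts $\alpha\mapsto\alpha+q_jv$ with $v\in M\fc$ and $|v|\leq Y_j$. Since $q_jY_j\leq B$, the Cauchy--Schwarz inequality gives
\[
\Big|\frac1X\sum_\alpha\psi(\alpha)F(\alpha)\Big|^2\ll
\frac1{Y_j^d}+\frac1{Y_j^d}\sum_{0<|v|\leq2Y_j}\Big|\frac1X\sum_\alpha\partial_{q_jv}F(\alpha)\Big|,
\]
where $\partial_hF(\alpha)=F(\alpha)\overline{F(\alpha+h)}$. Put $F_j(\alpha)=(\chi_0\chi_{j+1}\cdots\chi_s)(\N\alpha/\N\fc)W(\alpha/B)$ and
\[
T_j=\frac1{(Y_1\cdots Y_j)^d}\sum_{\substack{0<|v_i|\leq2Y_i\\1\leq i\leq j}}
\Big|\frac1X\sum_\alpha\partial_{q_1v_1}\cdots\partial_{q_jv_j}F_j(\alpha)\Big|.
\]
We have shown that $T_{j-1}^2\ll Z^{-2^j}+T_j$. To bound $T_0$, it therefore suffices to prove that $T_s\ll y^{O(1)}q^\eps Z^{-2^s}$.

We apply \eqref{eq:poisson} with modulus $q_0$. The complete sums factor over the primes $\fl\mid q_0$. Let $\ell$ be the prime below $\fl$, and let $h_j\in\cO/\fl$ be the image of $q_jv_j$. Up to $O(1)$, the local sum is an additive twist of a nontrivial multiplicative character, of order dividing $\ell-1$, evaluated at
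\[
R(z)=\prod_{J\subset\{1,\dots,s\}}\Big(z+\sum_{j\in J}h_j\Big)^{(-1)^{\#J}}.
\]
Suppose that $\ell>s$ and that every $h_j$ is nonzero. Let $\ell'$ be a prime dividing the order of the character. The multiplicities of the linear factors of $R$ are the coefficients of $\prod_j(1-[h_j])$ in the group ring $\Z[\cO/\fl]$. Since $\ell>s$, some $\F_\ell$-linear form vanishes at none of the $h_j$. Composing it with a nontrivial homomorphism $\F_\ell\to\overline{\F}_{\ell'}^{\times}$ gives a ring homomorphism that sends this product to a nonzero element of $\overline{\F}_{\ell'}$. So some multiplicity is prime to $\ell'$, and Weil's bound shows that the local sum is $O(\N\fl^{1/2})$.

We use the trivial bound at the other primes. Every complete sum modulo $q_0$ is then
\[
\ll q_0^{d/2+\eps}\prod_{j=1}^s\N(q_0\cO+v_j\fc^{-1})^{1/2}.
\]
Distinct elements of $\fe\fc$ are at distance $\gg\N\fe^{1/d}$, so $\fe\fc$ has $O(Y^d/\N\fe)$ nonzero elements with $|v|\leq2Y$. The product over $j$ is therefore $O(q^\eps)$ on average. Since $q_0\geq B$, we conclude that
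\[
T_s\ll q^\eps\big(q_0^{-d/2}+q_0^{d/2}/X\big)\ll q^\eps q_0^{d/2}/X\ll y^{O(1)}q^\eps Z^{-2^s}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:typeI}
Put $\vartheta_2=\frac23$, and $\vartheta_d=\theta_d$ for $d\geq3$. If $\vartheta<\vartheta_d$, then there is $\kappa>0$ such that
\[
\sum_{\substack{q\leq X^\vartheta\\q\in\cQ(X^\kappa)}}\max_{(a,q)=1}|E(A_X;q,a)|\ll X^{1-\kappa}.
\]
\end{proposition}

\begin{proof}
Put $Q=X^\vartheta$, and call the sum $\Sigma$.

\emph{Case 1: $d=2$.} This is the classical argument for the circle problem in progressions \cite{Smith}. Apply \eqref{eq:poisson} to $\psi(z)=\one_{\N z\equiv a\,(q)}-\varphi(q)^{-1}\one_{(\N z,q)=1}$. The norm is a surjective homomorphism on units, so $\widehat\psi(0)=0$. Weil's bound on the conics $\N z=a$ gives $\widehat\psi(\xi)\ll q^{1/2+\eps}(\xi_1,\xi_2,q)^{1/2}$. The first inequality in \eqref{eq:poisson} now yields $E(A_X;q,a)\ll q^{1/2+\eps}$. Hence $\Sigma\ll Q^{3/2+\eps}$.

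In the other two cases we use the bound $|E(A_X;q,a)|\leq\varphi(q)^{-1}\sum_\chi|S(X,\chi)|$, where $\chi$ runs over the nonprincipal characters modulo $q$.

\emph{Case 2: $\vartheta<\min\{1/2,2/d\}$.} We follow the method of \cite{JLTW}. For such $\chi$, the character $\lambda\cdot(\chi\circ\N)$ ramifies at a prime not dividing $M$, so its $L$-function is entire. It has degree $d$ and conductor $O(q^d)$. The approximate functional equation and the large sieve \cite[Theorems 5.3 and 7.13]{IK} give
\[
\sum_{\substack{1<q\leq R\\(q,M)=1}}\ \sideset{}{^*}\sum_{\chi\bmod q}
|L(\tfrac12+it,\lambda\cdot(\chi\circ\N))|^2\ll(R^2+R^{d/2})R^\eps(1+|t|)^{O(1)},
\]
where the inner sum is over primitive characters. Write $S(X,\chi)$ as a Mellin integral on the line $\mathrm{Re}(s)=\frac12$. Passing to the primitive character costs $O(q^\eps)$. A dyadic decomposition of the conductor and the Cauchy--Schwarz inequality give $\Sigma\ll X^{1/2+\eps}(Q+Q^{d/4})$.

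\emph{Case 3: $\vartheta<r/(d+2^r-2)$.} If $\chi$ is induced by the primitive character $\chi^*$, then
\[
S(X,\chi)=\sum_{\fe\mid q\cO}\mu(\fe)\lambda(\fe)\chi^*(\N\fe)S(X/\N\fe,\chi^*).
\]
So Lemma \ref{lem:vdc} holds for all nonprincipal $\chi$, and
\[
\Sigma\ll X^{1+O(\kappa)+\eps}\big(Q^{d+2^r-2}/X^r\big)^{1/(2^r-2)}.
\]

In each case we save a power of $X$ when $\kappa$ and $\eps$ are small.
\end{proof}

\section{A Bombieri--Vinogradov Estimate for Smooth Moduli}

We say that a function $f$, depending on $x$, has \emph{level $(\theta,\kappa)$} if
\begin{equation}\label{eq:level}
\sum_{\substack{q\leq x^\theta,\ q\in\cQ(x^\kappa)\\(q,a)=1}}|E(f;q,a)|\ll_A\frac x{(\log x)^A}
\end{equation}
for every $A>0$, uniformly in the integer $a$.

\begin{theorem}\label{thm:BV}
For every $\theta<\theta_d$ there is $\kappa>0$ such that
\[
f_\lambda(m)=V(m/x)\sum_{\N\fa=m}\Lambda(\fa)\lambda(\fa)
\]
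has level $(\theta,\kappa)$.
\end{theorem}

The bilinear estimates that we need are contained in \cite[Theorems 2.8 and 2.9]{P8a}. We write $\tau$ for the divisor function.

\begin{lemma}\label{lem:bilinear}
Fix $0<\gamma<\frac12$, and let $x^\gamma\ll N\ll x^{1/2}$. Let $\alpha(m)$ and $\beta(m)$ be $O((\tau(m)\log x)^{O(1)})$ and supported on $m\asymp x/N$ and $m\asymp N$, respectively. Suppose that
\begin{equation}\label{eq:SW}
E(\beta\one_{(\cdot,t)=1};q,a)\ll_A\tau(qt)^{O(1)}N(\log x)^{-A}
\end{equation}
for all $A>0$, all $q,t\geq1$ and all $(a,q)=1$. Then $\alpha*\beta$ has level $(\theta,\kappa)$ whenever $\theta<\frac12$. It also has level $(\frac12+2\varpi,\kappa)$ if $\varpi,\kappa>0$ and $\sigma=\frac12-\gamma$ satisfy
\begin{equation}\label{eq:polymath}
\tfrac{160}3\varpi+16\kappa+\tfrac{34}9\sigma<1,\qquad64\varpi+18\kappa+2\sigma<1,\qquad68\varpi+14\kappa<1.
\end{equation}
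\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:BV}]
We first choose $0<\gamma<\frac14$ so that $\theta<(1-\gamma)\vartheta_d$ and Lemma \ref{lem:bilinear} applies. If $d\geq3$, then $\theta<\frac12$, and any small $\gamma$ will do. If $d=2$, we may assume that $\theta=\frac12+2\varpi$ with $0<\varpi<\frac1{1164}$. The first condition then reads $\sigma>\frac14+3\varpi$. Since
\[
\tfrac{160}3\varpi+\tfrac{34}9\big(\tfrac14+3\varpi\big)=\tfrac{17}{18}+\tfrac{194}3\varpi<1,
\]
the inequalities \eqref{eq:polymath} hold when $\sigma$ is slightly larger than $\frac14+3\varpi$ and $\kappa$ is small.

Put $u=x^\gamma$, and let subscripts indicate restrictions on the norm. On ideals of norm larger than $u$, Vaughan's identity reads
\[
\Lambda=\mu_{\leq u}*\log\N-(\mu_{\leq u}*\Lambda_{\leq u})_{\leq u}*1
-(\mu_{\leq u}*\Lambda_{\leq u})_{>u}*1+\Lambda_{>u}*(\mu_{>u}*1).
\]
In the first two terms, fix the factor $\fb$ of norm at most $u$. It contributes to $E(f_\lambda;q,a)$ only if $(\N\fb,q)=1$. Apply Proposition \ref{prop:typeI} with $X=x/\N\fb\geq x^{1-\gamma}$, using both $V(t)$ and $V(t)\log t$ as weights. After summing over $\fb$, these terms contribute $O(x^{1-c})$ to \eqref{eq:level} for some $c>0$, provided that $\kappa$ is small.

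In the last two terms, both factors have norm $\gg u$. Split them dyadically, and separate the variables in $V$ by Mellin inversion. The frequencies larger than $\log x$ are negligible, by the rapid decay of the Mellin transform. Grouping ideals by norm, we obtain convolutions $\alpha*\beta$ with the sizes and supports required in Lemma \ref{lem:bilinear}. It remains to arrange \eqref{eq:SW}.

Suppose first that $(q,M)=1$. If $q$ exceeds a large power of $\log x$, then \eqref{eq:SW} follows from the Cauchy--Schwarz inequality and the mean value of $\tau^{O(1)}$. Otherwise, let $\chi$ be nonprincipal modulo $q$, so that $\lambda\cdot(\chi\circ\N)$ is nontrivial. The zero-free region and Siegel's bound for Hecke $L$-functions \cite{Coleman,Mitsui} give the Siegel--Walfisz estimates
\[
\sum_{\substack{\N\fa\leq Y\\(\N\fa,t)=1}}b(\fa)\lambda(\fa)\chi(\N\fa)\ll_A\tau(t)^{O(1)}\frac Y{(\log x)^A}
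\qquad(b\in\{1,\mu,\Lambda\},\ x^{\gamma/3}\leq Y\leq x).
\]
Here $\tau(t)^{O(1)}$ accounts for the omitted Euler factors. The same bound holds for the restrictions of these functions to norms above or below $u$. By the hyperbola method, it holds for the convolution of two such functions when $Y\gg u$. Partial summation removes the Mellin twist, and \eqref{eq:SW} follows.

The bound \eqref{eq:SW} can fail when $(q,M)>1$. To avoid this, define $\beta'(Mm)=\beta(m)$, and put $\beta'=0$ off the multiples of $M$. For $\beta'$, the left side of \eqref{eq:SW} vanishes if $(qt,M)>1$, and it is covered by the last paragraph otherwise. So Lemma \ref{lem:bilinear} applies to $\alpha*\beta'$. Since $E(\alpha*\beta';q,aM)=E(\alpha*\beta;q,a)$ for $(q,M)=1$, the theorem follows.
\end{proof}

\section{A Spacing Estimate for Pairs of Angles}

In this section $K$ is quadratic. The sieve produces about $x/(\log x)^k$ prime pairs, and hence that many points of the surface $G\times G$. We show that these points are spread out at their mean spacing.

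\begin{proposition}\label{prop:spacing}
Fix $\eta>0$ and distinct integers $h_1,\dots,h_k$ with $h_1\equiv h_2\ (D)$. Let $x$ be large, and let $\cN$ be a set of $\gg x/(\log x)^k$ integers in $[x,2x]$. Suppose that for each $n\in\cN$, the product $\prod_i(n+h_i)$ has no prime factor up to $x^\eta$, and that $n+h_1=\N\fp_n$ and $n+h_2=\N\fp_n'$ are primes. Put $\Delta=(\log x)^{k/2}/\sqrt x$. Then the balls of radius $\Delta/2$ about the points $([\fp_n],[\fp_n'])$ cover a subset of $G\times G$ of measure $\gg1$.
\end{proposition}

The use of an upper bound sieve to obtain a limit set of positive measure goes back to the work of Erd\H os \cite{Erdos} and Ricci \cite{Ricci} on normalized prime gaps. We encode each prime pair by an integer matrix of fixed determinant. For $\Q(i)$, this correspondence is used by Friedlander and Iwaniec \cite{FI}, and its effect on angles is studied in \cite{CKLW}. We factor the matrix into two unimodular matrices, which determine the angles, and a middle factor of logarithmic size. We then apply the affine sieve \cite{BGS,NS} to the outer factors.

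\subsection{Passing to matrices}

The ideals $\fp_n$ and $\fp_n'$ lie in the same genus, because their norms are congruent modulo $D$. By the principal genus theorem, their narrow classes differ by the class of some $\fc/\overline\fc$. We may therefore write
\[
\fp_n'=(\alpha_n)\fa,\qquad\fp_n=(\beta_n)\fb,\qquad\N\fa=\N\fb=1/m.
\]
Here $\fa^{-1}$ and $\fb^{-1}$ belong to a fixed finite set of integral ideals prime to $M$, and $\alpha_n,\beta_n\in\cO$ have positive norm. After multiplication by units, all conjugates of $\alpha_n$ and $\beta_n$ have absolute value $\asymp\sqrt x$.

The natural map from the curve $\{z\in K_\R:\N z=1\}$ to $G$ is a local isomorphism. We pass to a positive proportion of $\cN$ on which $\fa$, $\fb$ and the residues of $\alpha_n,\beta_n$ modulo $M$ are constant, and on which $\alpha_n/\sqrt{\N\alpha_n}$ and $\beta_n/\sqrt{\N\beta_n}$ lie in fixed short arcs of this curve. These two normalized elements are then Lipschitz functions of $[\fp_n']$ and $[\fp_n]$, respectively.

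Fix a basis of $\cO$, and attach to $(\alpha,\beta)$ the matrix $\gamma$ of the map $z\mapsto\alpha z+\beta\overline z$. This gives a linear isomorphism $K^2\to M_2(\Q)$, and also $(\cO/\ell\cO)^2\to M_2(\F_\ell)$ for every prime $\ell\nmid2D$. We have $\det\gamma=\N\alpha-\N\beta$. The integer matrix $\gamma_n$ attached to $(\alpha_n,\beta_n)$ thus satisfies
\[
\det\gamma_n=e:=m(h_2-h_1)\neq0,\qquad\|\gamma_n\|\asymp\sqrt x,\qquad\N\beta_n=m(n+h_1),
\]
where $\|\cdot\|$ is the Euclidean norm. In particular, $\pm\gamma_n$ determines $n$.

Fix a large constant $\ell_0$. We call an integer matrix of determinant $e$ \emph{sifted} if its coordinate $\beta$ satisfies
\[
\N\beta\not\equiv m(h_1-h_i)\pmod\ell\qquad(1\leq i\leq k)
\]
for all primes $\ell_0<\ell\leq x^\eta$. Every $\gamma_n$ is sifted.

\subsection{Counting and sifting}

For integer matrices $\omega\neq\pm\widetilde\omega$, let $c_\pm$ be the greatest common divisor of the entries of $\omega\pm\widetilde\omega$, and put $c(\omega,\widetilde\omega)=c_+c_-$.

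\begin{lemma}\label{lem:count}
Let $T,A_1,A_2\geq1$, and consider integer matrices of determinant $e$.
\begin{enumerate}
\item There are $O(T^2A_1A_2)$ such matrices whose entries are bounded in absolute value by those of $T\left(\begin{smallmatrix}A_1A_2&A_1\\A_2&1\end{smallmatrix}\right)$.
\item The sum of $c(\omega,\widetilde\omega)^{1/4}$ over such matrices $\omega\neq\pm\widetilde\omega$ of norm at most $T$ is $O(T^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given one row $(s,t)$, the other row is determined up to multiples of $(s,t)/\gcd(s,t)$, and $\gcd(s,t)$ divides $e$.

For (1), let $(s,t)$ be the bottom row. If $t=0$, there are $O(1)$ choices for the off-diagonal entries, and hence $O(TA_1A_2)$ matrices. If $t\neq0$ and $\max\{|s|/A_2,|t|\}\asymp L$, there are $O(L^2A_2)$ bottom rows, each with $O(TA_1/L)$ top rows. We sum over dyadic $L$ with $1\leq L\leq T$.

For (2), note that $c(\omega,\widetilde\omega)^{1/4}\leq c_+^{1/2}+c_-^{1/2}$ and $c_\pm\leq2T$. Given $\omega$ and $c\leq2T$, a matrix $\widetilde\omega\equiv\pm\omega\ (c)$ has $O(T^2/c^2)$ choices for its longer row and then $O(1)$ choices for its other row. By (1), the sum is $\ll T^4\sum_cc^{-3/2}\ll T^4$.
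\end{proof}

\begin{lemma}\label{lem:affine}
Let $Y_1,Y_2\geq x^{1/10}$, and let $\omega\neq\pm\widetilde\omega$ be integer matrices of determinant $e$. Consider the pairs $(\sigma_1,\sigma_2)\in\SL_2(\Z)^2$ with $\|\sigma_i\|\leq Y_i$. The following bounds are uniform in $\omega$ and $\widetilde\omega$.
\begin{enumerate}
\item The matrix $\sigma_1\omega\sigma_2^t$ is sifted for $O(Y_1^2Y_2^2(\log x)^{-k})$ pairs.
\item Both $\sigma_1\omega\sigma_2^t$ and $\sigma_1\widetilde\omega\sigma_2^t$ are sifted for $O(c(\omega,\widetilde\omega)^{1/4}Y_1^2Y_2^2(\log x)^{-2k})$ pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 3.2]{NS}, there is an absolute $c_0>0$ such that the number of $\sigma\in\SL_2(\Z)$ with $\|\sigma\|\leq Y$ in a given class of $\SL_2(\Z/q\Z)$ is
\[
\frac{v(Y)}{\#\SL_2(\Z/q\Z)}+O(Y^{2-c_0}),
\]
uniformly in $q$ and in the class. Here $v(Y)\asymp Y^2$ is the volume of the corresponding ball in $\SL_2(\R)$. Let $g_\ell$ be the proportion of $\SL_2(\F_\ell)^2$ excluded at the prime $\ell$; we will see that $g_\ell\ll1/\ell$. The fundamental lemma of the sieve, applied with the primes up to a small power of $x$, bounds each count by
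\begin{equation}\label{eq:fund}
\ll Y_1^2Y_2^2\prod_{\ell_0<\ell\leq x^\eta}(1-g_\ell).
\end{equation}

Let $\chi_D$ be the quadratic character of $K$. The equation $\N z=u$ has $\ell-\chi_D(\ell)$ solutions in $\cO/\ell\cO$ if $u\neq0$, and $(1+\chi_D(\ell))\ell-\chi_D(\ell)$ solutions if $u=0$. The matrix $\sigma_1\omega\sigma_2^t$ is uniformly distributed over the $\ell^3-\ell$ solutions of $\N\alpha-\N\beta=e$. Of the $k$ excluded values of $\N\beta$, one is zero and one makes $\N\alpha$ zero. In case (1) we therefore have
\begin{equation}\label{eq:density}
g_\ell=\frac{k+2\chi_D(\ell)}\ell+O(\ell^{-2}).
\end{equation}
Since $\sum_\ell\chi_D(\ell)/\ell$ converges, (1) follows.

For (2), suppose that $\ell\nmid c(\omega,\widetilde\omega)$. We claim that $\N\beta$ and $\N\widetilde\beta$ take two prescribed values for only $O(\ell^4)$ pairs $(\sigma_1,\sigma_2)\in\SL_2(\F_\ell)^2$. The matrix $\widetilde\omega\omega^{-1}$ has determinant $1$ and is not $\pm1$ modulo $\ell$, so its centralizer in $\SL_2(\F_\ell)$ has order at most $2\ell$. Hence the map
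\[
(\sigma_1,\sigma_2)\mapsto(\sigma_1\omega\sigma_2^t,\ \sigma_1\widetilde\omega\sigma_2^t)
\]
has fibres of size at most $2\ell$. On its image, the bilinear form attached to the determinant is constant:
\begin{equation}\label{eq:bilinearform}
\mathrm{Tr}(\overline\alpha\widetilde\alpha)-\mathrm{Tr}(\overline\beta\widetilde\beta)=\text{constant}.
\end{equation}
Each of $\alpha,\beta,\widetilde\alpha,\widetilde\beta$ has prescribed norm, and so has $O(\ell)$ possible values. Since $\ell\nmid e$, one of $\N\widetilde\alpha$ and $\N\widetilde\beta$ is nonzero, and by symmetry we may suppose it is the first. Then $\widetilde\alpha$ lies on a smooth conic. Given $\beta$, $\widetilde\beta$ and $\alpha\neq0$, equation \eqref{eq:bilinearform} also confines $\widetilde\alpha$ to a line, which leaves at most two choices. Including the case $\alpha=0$, there are $O(\ell^3)$ quadruples. This proves the claim.

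By inclusion and exclusion, $g_\ell=2(k+2\chi_D(\ell))/\ell+O(\ell^{-2})$ for these primes. At the remaining primes, $g_\ell$ is given by \eqref{eq:density}. The product in \eqref{eq:fund} is therefore
\[
\ll(\log x)^{-2k}\prod_{\ell\mid c(\omega,\widetilde\omega)}(1+O(1/\ell))\ll c(\omega,\widetilde\omega)^{1/4}(\log x)^{-2k}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:spacing}}

Put $T=(\log x)^{k/2}$ and $Q=\Delta^{-1/2}$. Then $Q^2T=\sqrt x$ and $\#\cN\gg Q^4$. The singular value decomposition gives
\begin{equation}\label{eq:svd}
\gamma_n=\rho\,u_1u_2^t+O(x^{-1/2}),
\end{equation}
where $\rho\asymp\sqrt x$ and $u_1,u_2$ are unit column vectors.

By Minkowski's theorem, there is a primitive $v_i\in\Z^2$ with $|v_i\cdot u_i|\leq Q$ and $|\det(v_i,u_i)|\leq1/Q$. Define $A_i\in\{1,2,4,\dots\}$ by $Q/A_i<|v_i|\leq2Q/A_i$. Complete $v_i$ to a matrix $\sigma_i=(v_i\ w_i)\in\SL_2(\Z)$ with $|w_i|\leq2|v_i|$. If $u_i=sv_i+s'w_i$, then $|s'|\leq1/Q$, and hence $|s||v_i|\leq5$. Thus the two entries of $\sigma_i^{-1}u_i$ are $O(A_i/Q)$ and $O(1/Q)$. By \eqref{eq:svd}, we have
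\[
\gamma_n=\sigma_1\omega\sigma_2^t,\qquad
\omega\ll T\begin{pmatrix}A_1A_2&A_1\\A_2&1\end{pmatrix}\ \text{entrywise},
\]
where $\omega$ is an integer matrix of determinant $e$.

We first discard the $n$ for which $A_1$ or $A_2$ is large. For given $A_1,A_2$, there are $O(Q^4/(A_1A_2)^2)$ choices of $(\sigma_1,\sigma_2)$. By Lemma \ref{lem:count}(1), there are then $O(x/(A_1A_2))$ values of $n$. If $A_1,A_2\leq Q^{1/2}$, Lemma \ref{lem:affine}(1) improves this to $O(Q^4/(A_1A_2))$. So the number of $n$ with $\max\{A_1,A_2\}>A$ is
\[
\ll Q^4/A+x/Q^{1/2}.
\]
For a large constant $A$, this is less than half of $\#\cN$. We may therefore assume that $A_1,A_2\ll1$, and hence that $\|\omega\|\ll T$, for all $n\in\cN$.

Call $(\sigma_1,\sigma_2)$ the \emph{label} of $n$. Two distinct elements of $\cN$ with the same label have middle factors $\omega\neq\pm\widetilde\omega$. By Lemmas \ref{lem:count}(2) and \ref{lem:affine}(2), the number of such pairs is $\ll T^4Q^4(\log x)^{-2k}=Q^4$. By the Cauchy--Schwarz inequality, the number of distinct labels is at least
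\[
\frac{(\#\cN)^2}{\#\cN+O(Q^4)}\gg Q^4=\Delta^{-2}.
\]

Keep one $n$ for each label, and suppose that the balls attached to $n$ and $\widetilde n$ meet. The Lipschitz property in Section 4.1 gives $\gamma_n/\sqrt n=\gamma_{\widetilde n}/\sqrt{\widetilde n}+O(\Delta)$. By \eqref{eq:svd}, it follows that $\widetilde u_i=\pm u_i+O(Q^{-2})$. All columns of $\sigma_i$ and $\widetilde\sigma_i$ therefore have length $O(Q)$ and lie within $O(1/Q)$ of the line $\R u_i$. Any two of them have determinant $O(1)$, so the integer matrix $\sigma_i^{-1}\widetilde\sigma_i$ is bounded. Hence each of our $\gg\Delta^{-2}$ balls meets $O(1)$ others, and their union has measure $\gg1$.\qed

\section{Proofs of Theorems \ref{thm:fixed} and \ref{thm:shrinking}}

We need a form of the Maynard--Tao sieve that counts translates with no small prime factors. This refinement is due to Pintz \cite{Pintz}, and we derive it from the estimates of \cite{P8b}. For $\alpha>0$, define
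\[
\mathcal M_k(\alpha)=\sup_F\frac{\sum_{i=1}^k\int(\int F\,dt_i)^2\prod_{j\neq i}dt_j}{\int F^2},
\]
where $F$ runs over the nonzero square-integrable real functions supported on $\{t\in[0,\alpha]^k:\sum_it_i\leq1\}$. We use the bounds
\begin{equation}\label{eq:Mk}
\mathcal M_{54}(1)>4,\qquad\mathcal M_k(\alpha)\geq\log k-2\log\log k-2\quad(k\geq k_0(\alpha)).
\end{equation}
The first is in \cite[Theorem 3.9]{P8b}. The second follows from the proof of \cite[Proposition 4.3(3)]{Maynard}, where the test function is supported on $\max_it_i\ll(\log k)^{-3}$. In the next proposition, $M$ may be any positive integer.

\begin{proposition}\label{prop:sieve}
Let $\cH_k$ be an admissible set whose elements are congruent modulo $M$, let $(a,M)=1$, and let $\cP$ be a set of primes. Suppose that for each large $x$, a real function $f\ll\log x$ is supported on the prime powers congruent to $a$ modulo $M$ in $[x,2x]$, has level $(\theta,\kappa)$ with $\theta<1$, and satisfies
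\[
f(p)\leq\one_{\cP}(p)\log p,\qquad\sum_mf(m)=(\delta+o(1))\frac x{\varphi(M)}.
\]
Let $0<t<\frac12\theta\delta\mathcal M_k(2\kappa/\theta)$. Then for some $\eta>0$ there are $\gg x/(\log x)^k$ integers $n\in[x,2x]$ such that every $n+h_i\equiv a\ (M)$, more than $t$ of the $n+h_i$ lie in $\cP$, and $\prod_i(n+h_i)$ has no prime factor up to $x^\eta$.
\end{proposition}

\begin{proof}
Let $W$ be the product of the primes up to $\log\log\log x$. Put $W_1=\lcm(W,M)=MW_0$ and $\mathcal B=\varphi(W)W^{-1}\log x$. The rescaling and approximation in the proof of \cite[Theorem 3.10]{P8b} give a finite sum $F=\sum_lc_l\prod_iF_{l,i}(t_i)$ with the following properties. Each $F_{l,i}$ is smooth on $[0,\infty)$ and supported on $[0,s_{l,i}]$, where $s_{l,i}<\kappa$ and $\sum_is_{l,i}<\theta/2$. Moreover, $\delta\sum_iJ_i>tI$, where
\[
I=\int(\partial_1\cdots\partial_kF)^2,\qquad
J_i=\int_{t_i=0}\Big(\Big(\prod_{j\neq i}\partial_j\Big)F\Big)^2.
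\]
Define
\[
\nu(n)=\Big(\sum_lc_l\prod_{i=1}^k\sum_{e_i\mid n+h_i}\mu(e_i)F_{l,i}\Big(\frac{\log e_i}{\log x}\Big)\Big)^2.
\]
Choose a class $b$ modulo $W_1$ with $b+h_i\equiv a\ (M)$ and $(b+h_i,W)=1$ for all $i$. The sums below run over $n\in[x,2x]$ in this class, and all estimates are uniform in $b$. We claim that
\begin{align}
\sum_n\nu(n)&=(I+o(1))\frac x{\mathcal B^kW_1},\label{eq:S1}\\
\sum_{n+h_i\text{ prime}}\nu(n)f(n+h_i)&=(\delta J_i+o(1))\frac{x\log x}{\mathcal B^kW_1}.\label{eq:S2}
\end{align}

Expanding the square and applying \cite[Lemma 4.1]{P8b} gives \eqref{eq:S1}. In \eqref{eq:S2}, the $i$th divisor sum equals $F_{l,i}(0)$. After making this substitution, we may include the higher prime powers at a cost of $O(x^{1/2+\eps})$. The congruence modulo $M$ is automatic on the support of $f$. Expanding the square therefore leads to sums of $f$ over reduced classes to the moduli $q=W_0\prod_{j\neq i}[e_j,e_j']$, which lie in $\cQ(x^\kappa)$ and are at most $x^\theta$. By the same lemma, the main terms add up to $(\delta J_i+o(1))\mathcal B^{1-k}x/\varphi(W_1)$, as required.

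Each class occurs with weight $O(\tau(q)^{O(1)})$, and at every prime dividing $q/W_0$ it equals $h_i-h_j$ for some $j\neq i$. Choose such a $j$ uniformly and independently at each prime up to $x^\kappa$ that does not divide $W$. Let $a'\equiv b+h_i\ (W_0)$ be an integer with the chosen residues. The total error is then bounded by the expectation of $\sum_q\tau(q)^{O(1)}|E(f;q,a')|$. This is $O(x(\log x)^{-A})$, by the Cauchy--Schwarz inequality, \eqref{eq:level} and the trivial bound $E(f;q,a')\ll x\log x/\varphi(q)$. This proves \eqref{eq:S2}.

Let $Z(n)=\#((n+\cH_k)\cap\cP)$. By \eqref{eq:S1} and \eqref{eq:S2},
\[
\sum_n\nu(n)(Z(n)-t)\gg\frac x{\mathcal B^kW_1}.
\]
By \cite[Proposition 4.2]{P8b}, the $n$ for which some $n+h_i$ has a prime factor up to $x^\eta$ have total weight $O(\eta x/(\mathcal B^kW_1))$. We discard them by taking $\eta$ small. For the remaining $n$ we have $\nu(n)\ll_\eta1$, so $\gg x/(\mathcal B^kW_1)$ of them satisfy $Z(n)>t$. Finally, admissibility gives $\gg W_1(\varphi(W)/W)^k$ choices of $b$, and we sum over these.
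\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $a$ attain the maximum in the definition of $\delta_U$. The set $U$ is Jordan measurable, and the indicator function of $G^{(a)}$ is a finite linear combination of characters. So there is a real finite linear combination $g\leq\one_U$ of characters of $G$ that vanishes outside $G^{(a)}$ and has integral as close as we like to $\vol(U\cap G^{(a)})$. Choose $0\leq V\leq1$ with integral close to $1$, and put
\[
f(m)=\frac{V(m/x)}{r_U}\sum_{\substack{\N\fa=m\\(\fa,M)=1}}\Lambda(\fa)g([\fa]).
\]
Then $f(p)\leq\one_{\cP_U}(p)\log p$. By Hecke's equidistribution theorem and Theorem \ref{thm:BV}, the function $f$ satisfies the hypotheses of Proposition \ref{prop:sieve}, with $\delta$ and $\theta$ as close as we like to $\delta_U$ and $\theta_d$. Fix these choices so that $\frac12\theta\delta>c$. Some $k'\geq k/M$ elements of $\cH_k$ are congruent modulo $M$. For large $k$, \eqref{eq:Mk} allows us to apply the proposition to these elements with $t=c\log k$. Since $k'\leq k$, the theorem follows.
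\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
Among the primes $p\equiv1\ (4)$, the set $\cP_\epsilon$ has relative density $\delta_U=\frac4\pi\arcsin\epsilon$. Hence
\[
\frac2{\theta_2\delta_U}=\frac{291\pi}{292\arcsin\epsilon}<\frac{3.131}{\arcsin\epsilon}.
\]
Apply Theorem \ref{thm:fixed} to the first $k$ primes larger than $k$, which form an admissible set of diameter $O(k\log k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shrinking}]
By \cite[Theorem 3.3]{P8b}, there is an admissible set of $54$ even integers in $[0,270]$. Multiplying it by $\lcm(2,|D|)/2$ gives an admissible set $\cH_{54}\subset[0,H_K]$ of multiples of $D$. Apply Proposition \ref{prop:sieve} with modulus $|D|$ and $a=1$, taking $\cP$ to be the set of all primes and $f$ to be the restriction of $\Lambda$ to the integers $m\equiv1\ (D)$ in $[x,2x]$. By the classical Bombieri--Vinogradov theorem, we may take $\delta=\kappa=1$ and any $\theta<\frac12$. By \eqref{eq:Mk}, we may then take $t=1$.

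We obtain $\gg x/(\log x)^{54}$ integers $n$ for which at least two of the $n+h_i$ are prime and none has a prime factor up to $x^\eta$. These primes are congruent to $1$ modulo $D$, so they split in $K$. By an upper bound sieve, only $O(x/(\log x)^{55})$ of these $n$ have a prime $n+h$ with $h\in[0,H_K]\setminus\cH_{54}$. For each of the others, two of the $n+h_i$ are consecutive primes. The same pair of indices occurs for a positive proportion of the $n$, and we apply Proposition \ref{prop:spacing} to that pair.

For $x\leq p\leq3x$ we have $(\log p)^{27}/\sqrt p\geq\Delta/2$. Let $\cE_x$ be the set of $(\phi,\phi')$ satisfying \eqref{eq:approx} for some consecutive primes with $p$ in this range. We have shown that the measure of $\cE_x$ is at least some constant $c_1>0$ for all large $x$. The set of points that lie in infinitely many of the $\cE_{4^j}$ therefore has measure at least $c_1$. It is contained in $\cE$, which proves (1).

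For (2), replace $27$ by $b<\frac12$. An upper bound sieve gives $O(2^j/j^2)$ prime pairs with $2^j\leq p<2^{j+1}$ and $0<p'-p\leq H_K$. Together they account for a set of measure $O(j^{2b-2})$. These measures have a finite sum, so (2) follows from the Borel--Cantelli lemma.

For (3), use instead the integers $n$ supplied by Proposition \ref{prop:sieve} in the proof of Theorem \ref{thm:fixed}, with a fixed large tuple of multiples of $M$. Two of the $n+h_i$ lie in $\cP_U$, and we choose ideals above them with images in $U$. Proposition \ref{prop:spacing} and the argument for (1) give a set of positive measure in the closure of $U\times U$. The boundary of $U\times U$ has measure zero, so (3) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Identify the identity component of $G$ with $\R/\Z$. On it, $\lambda$ has the form $t\mapsto e^{2\pi ijt}$, and each integer $j$ arises from only finitely many $\lambda$. Fix a Lebesgue density point of $\cE$. For $j\neq0$, the map $(\lambda,\lambda)$ sends the half-open square of side $1/|j|$ about this point bijectively onto the product of two unit circles, with constant Jacobian. Hence the part of this product that is missed by the image of $\cE$ has measure tending to zero as $|j|\to\infty$. Once $|j|$ is large in terms of $\epsilon$, the image meets the interior of every $I\times I'$. The corollary now follows from \eqref{eq:approx} and the continuity of $\lambda$.
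\end{proof}

\end{document}
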